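# Dirac–uniform configurations are least favourable for step-down tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roquain and Villers showed that the Dirac–uniform configuration maximises the false discovery rate (FDR) of a step-down test. They assumed an i.i.d. mixture model, a concave alternative distribution, and a technical condition on the critical values $t_k$. We prove this conclusion whenever $t_k/k$ is nondecreasing, for each fixed number of true nulls, arbitrary alternatives and independent superuniform nulls. The condition on $t_k/k$ is also necessary if the conclusion is to hold at all small scales. We then find an exact identity for arbitrary critical values. It yields a step-down test that uniformly improves that of Gavrilov, Benjamini and Sarkar. Finally, we extend the conditional binomial law of Roquain and Villers from step-up tests to all step-up-down tests.

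## 1. Setting and previous results

There are $m$ p-values. Of these, $m_0$ are null, say $p_1,\dots,p_{m_0}$, and $m_1=m-m_0$ are non-null. In the **independence model**:

- the null p-values are independent, and $P(p_i\le x)\le x$ for all $x\in[0,1]$;
- the vector of non-null p-values is independent of the nulls and has an arbitrary joint law.

In the **Dirac–uniform configuration** (DU), the nulls are uniform and the non-nulls equal $0$.

For a procedure, let $V$ and $S$ count the rejected nulls and non-nulls. Put $R=V+S$, $\mathrm{FDP}=V/R$ (zero if $R=0$), and $\mathrm{FDR}=E[\mathrm{FDP}]$.

Fix critical values $0<t_1\le\dots\le t_m\le1$. The step-down test $\mathrm{SD}(t)$ rejects the $R$ smallest p-values, where
$$R=\max\{k\ge 0: p_{(j)}\le t_j\text{ for all }1\le j\le k\}.$$
Call $t$ **star-shaped** if $t_k/k$ is nondecreasing.

**Least favourable configurations.** For step-up tests with star-shaped critical values, DU maximises the FDR (Benjamini and Yekutieli [1, Theorem 5.3]). That theorem rests on monotonicity of the FDR in the non-null p-values, which fails for step-down tests [2]. For step-down tests, the best results I know are the following.

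- Finner, Dickhaus and Roters [3, Theorem 4.3] give an upper bound on the FDR, which is in general not attained.
- Roquain and Villers [4] pose the step-down case as an open problem. Their Theorem 4.1 shows that DU is least favourable in the i.i.d. two-group mixture model, among concave alternative distribution functions, under a condition (A) on $t$. They prove (A) for $t_k=\alpha k/m$. For the values (1) below with $\eta=1$, they only check it numerically for some $(\alpha,m)$.
- DU is asymptotically least favourable under further conditions (Gontscharuk [5]). Blanchard, Dickhaus, Roquain and Villers [6] bound the error, obtaining $O(\sqrt{\log m/m})$ in standard cases.

**Critical values controlling the FDR.** Finner, Dickhaus and Roters [3] considered
$$t_k=\frac{k\alpha}{m+\eta-k(1-\alpha)}.\tag{1}$$
Gavrilov, Benjamini and Sarkar [7] proved that $\mathrm{SD}(t)$ has $\mathrm{FDR}\le\alpha$ for $\eta\ge1$. Benditkis and Janssen [8] raised these values to $\max\{t_k,\,1-(1-\alpha)^{1/m}\}$.

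**The law of $V$ given $R$.** In the mixture model this law is binomial for step-up tests [4, Theorem 3.1]. For step-down and step-up-down tests it is generally not binomial, and [6] computes it by a recursion.

## 2. New results

Call a procedure *monotone* if decreasing p-values can only enlarge its rejection set. Call it *$t$-compliant* if its $j$-th smallest rejected p-value is always at most $t_j$. The test $\mathrm{SD}(t)$ has both properties.

**Theorem 1.**

(a) *Let $t$ be star-shaped and fix $m_0$. In the independence model, every monotone $t$-compliant procedure satisfies*
$$E\,\varphi(\mathrm{FDP})\le E_{\rm DU}\,\varphi\big(\mathrm{FDP}(\mathrm{SD}(t))\big)$$
*for every nondecreasing concave $\varphi$. In particular, DU maximises the FDR of $\mathrm{SD}(t)$.*

(b) *If $t$ is not star-shaped, there is an $m_0$ such that, for all sufficiently small $\varepsilon>0$, DU does not maximise the FDR of $\mathrm{SD}(\varepsilon t)$.*

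Let $\Psi_v$ be the joint distribution function of $v$ uniform order statistics. For star-shaped $t$, the worst-case FDR with $m_0$ nulls is therefore exactly
$$\sum_{v=1}^{m_0}\frac{v}{m_1+v}\binom{m_0}{v}\Psi_v(t_{m_1+1},\dots,t_{m_1+v})\,(1-t_{m_1+v+1})^{m_0-v}.$$
Averaging over $m_0$ gives the conclusion of [4, Theorem 4.1] without concavity and without (A). This covers the test of [7] for every $\alpha$ and $m$.

The second result needs no shape condition. For $t_m<1$, define
$$\alpha_k=P(B_k\ge k\mid B_k\ge k-1),\qquad B_k\sim\mathrm{Bin}(m,t_k),\quad 1\le k\le m,$$
and put $\alpha_{m+1}=0$.

**Theorem 2.** *In the independence model, every test $\mathrm{SD}(t)$ with $t_m<1$ satisfies*
$$E\left[\frac{1-\mathrm{FDP}}{1-\alpha_{R+1}}\right]\ge1 .$$
*Equality holds under DU, for every $m_0$.*

**Corollary 3.** *Let $0<\alpha<1$, and let $t_k^*\in(0,1)$ be the unique solution of*
$$P\big(\mathrm{Bin}(m,t_k^*)\ge k\big)=\alpha\,P\big(\mathrm{Bin}(m,t_k^*)\ge k-1\big).$$

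(a) *The sequence $t^*$ is strictly increasing, $t_1^*=1-(1-\alpha)^{1/m}$, and*
$$\frac{k\alpha}{m-(k-1)(1-\alpha)}\le t_k^*\le\frac{k\alpha+\alpha^2/(1-\alpha)}{m-(k-1)(1-\alpha)}.\tag{2}$$

(b) *In the independence model, every $\mathrm{SD}(t)$ with $t\le t^*$ satisfies*
$$\mathrm{FDR}\le\alpha\Big(1-\frac{m_1}{m}P(R=m)\Big)\le\alpha .$$
*For $t=t^*$, the first inequality is an equality under DU.*

(c) *For each $\varepsilon\in(0,1-\alpha]$ there is $\kappa>0$ with the following property. For all large $m$ and all $m_0\ge(\alpha+\varepsilon)m$, the FDR of $\mathrm{SD}(t^*)$ under DU is at least $\alpha-e^{-\kappa m}$.*

The lower bound in (2) is (1) with $\eta=1-\alpha$. So the condition $\eta\ge1$ of [7] improves to $\eta\ge1-\alpha$. No smaller constant works for all $m$, as $m=1$ shows. Moreover, $t^*_k$ strictly exceeds the value of [7] for every $k$, and that of [8] for every $k\ge2$. The numerical gain is small, but (c) shows that in that range of $m_0$ only an exponentially small part of the level is left unused.

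For the last result, recall the step-up-down test of order $\lambda\in\{1,\dots,m\}$. It rejects the $R$ smallest p-values, where:

- if $p_{(\lambda)}\le t_\lambda$, then $R$ is the largest $k\ge\lambda$ with $p_{(j)}\le t_j$ for all $\lambda\le j\le k$;
- otherwise, $R$ is the largest $k<\lambda$ with $p_{(k)}\le t_k$, or $0$ if there is none.

Order $1$ is step-down and order $m$ is step-up. In the *mixture model*, each hypothesis is independently null with probability $\pi_0=1-\pi_1\in(0,1)$. Given these labels, the p-values are independent, uniform for nulls and with distribution function $F$ for non-nulls.

**Theorem 4.** *Consider any step-up-down test in the mixture model, with $F(t_1)>0$. Let $k\ge1$ satisfy $P(R=k)>0$, and put $\gamma=\pi_0t_k/(\pi_0t_k+\pi_1F(t_k))$. Then*
$$P(V=j\mid R=k)=\binom kj\gamma^j(1-\gamma)^{k-j}\,w_j,\qquad 0\le j\le k,$$
*where $(w_j)$ is positive and log-concave. Moreover:*

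(a) *Given $R=k$, $V$ is smaller in convex order than the binomial variable with $k$ trials and the same mean.*

(b) *If $F(t_j)/t_j$ is nonincreasing, for example if $F$ is concave, then $(w_j)$ is nonincreasing. Hence, given $R=k$, $V$ is smaller than $\mathrm{Bin}(k,\gamma)$ in likelihood-ratio order.*

(c) *If $k\le\lambda$, then $w_j\equiv1$. For $\lambda=m$ this is the binomial law of [4, Theorem 3.1].*

## 3. Proof of Theorem 1

Here and in Section 4 we condition on the non-null p-values and treat them as constants. We write the nulls as $p_i=g_i(U_i)$, where the $U_i$ are i.i.d. uniform and $g_i$ is the quantile function of $p_i$. Each $g_i$ is nondecreasing and satisfies $g_i(u)\ge u$.

For $0\le s\le m_1$, define
$$V_s=\max\{v\le m_0: U_{(i)}\le t_{s+i}\text{ for all }1\le i\le v\},\qquad X_s=\frac{V_s}{V_s+s},$$
with $0/0=0$. Thus $X_s$ is the FDP of the step-down test applied to the $U_i$ and $s$ zeros. The counts $V_s$ are nondecreasing in $s$, and $X_{m_1}$ is the FDP under DU.

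We will show that $(X_s)$ is a reverse supermartingale. The FDP of our procedure is at most $X_S$, but $S$ need not be a reverse stopping time. A correlation inequality takes the place of optional stopping.

### 3.1 A volume comparison

For $N\ge0$, put
$$\psi_N(\xi)=(1+\xi)\Big(1+\frac{\xi}{N+1}\Big)^{N-1}.$$
This is a polynomial with nonnegative coefficients, and $\psi_0=1$.

**Lemma 5.** *Let $\delta_1,\dots,\delta_N\ge c>0$. For $a\ge0$, let*
$$f(a)=\mathrm{vol}\{0\le y_1\le\dots\le y_N:\ y_i\le a+\delta_1+\dots+\delta_i\text{ for all }i\},$$
*with $f=1$ if $N=0$. Then $f(c\xi)\le\psi_N(\xi)f(0)$ for all $\xi\ge0$.*

*Proof.* By scaling, take $c=1$. Put $h_N(a)=(a+1)(a+N+1)^{N-1}/N!$, so that $\psi_N=h_N/h_N(0)$. It suffices to show that $f/h_N$ is nonincreasing. We use induction on $N$; the case $N=0$ is trivial.

For $N\ge1$, differentiation verifies that
$$H(a):=\int_0^a h_{N-1}(b)\,db=\frac{a(a+N)^{N-1}}{N!}.$$
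In particular, $h_N(a)=H(a+1)$. Let $\tilde f$ be the volume function for $\delta_2,\dots,\delta_N$, and put $I(a)=\int_0^a\tilde f$. Integrating over $y_1$ gives $f(a)=I(a+\delta_1)$. Hence
$$\frac{f(a)}{h_N(a)}=\frac{I(a+\delta_1)}{H(a+\delta_1)}\cdot\frac{a+\delta_1}{a+1}\cdot\Big(\frac{a+\delta_1+N}{a+1+N}\Big)^{N-1}.$$
The first factor is the $h_{N-1}$-weighted average of the nonincreasing function $\tilde f/h_{N-1}$ over $[0,a+\delta_1]$. It is therefore nonincreasing in $a$. So are the other two factors, because $\delta_1\ge1$. ∎

**Lemma 6.** *We have $\psi_N(1)\le N+1$, and for every integer $r\ge1$,*
$$\int_0^1 r\beta^{r-1}\psi_N\big((r+1)(1-\beta)\big)\,d\beta\le N+1.$$

*Proof.* The function $-(N+1)e^{-\xi}(1+\xi/(N+1))^N$ is an antiderivative of $e^{-\xi}\psi_N(\xi)$. Writing $\psi_N(\xi)=\sum_i a_i\xi^i$, we obtain
$$\sum_i a_i\,i!=\int_0^\infty e^{-\xi}\psi_N(\xi)\,d\xi=N+1.$$
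Both claims follow because $a_i\ge0$, $1\le i!$, and
$$\int_0^1r\beta^{r-1}\big((r+1)(1-\beta)\big)^i\,d\beta=\frac{(r+1)^i\,r!}{(r+i)!}\,i!\le i!.\qquad∎$$

### 3.2 The reverse supermartingale

Let $\mathcal G_s$ be the σ-field generated by the permutation that orders the $U_i$, the count $V_s$, and the order statistics $U_{(i)}$ with $i>V_s$.

Fix $s<m_1$. The event $\{V_{s+1}=n\}$ says that $(U_{(1)},\dots,U_{(n)})$ lies in
$$\Delta=\{0\le u_1\le\dots\le u_n:\ u_i\le t_{s+1+i}\text{ for all }i\}$$
and, if $n<m_0$, that $U_{(n+1)}>t_{s+n+2}$. These conditions already imply $U_{(n)}\le U_{(n+1)}$. So, given $\mathcal G_{s+1}$ and on $\{V_{s+1}=n\}$, the first $n$ order statistics are uniform on $\Delta$. Define
$$Q_k(x)=\mathrm{vol}\{x\le u_{k+1}\le\dots\le u_n:\ u_i\le t_{s+1+i}\text{ for }k<i\le n\},\qquad Q_n=1.$$

**Lemma 7.** *If $t$ is star-shaped, then $E[X_s\mid\mathcal G_{s+1}]\le X_{s+1}$.*

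*Proof.* Condition on $\mathcal G_{s+1}$, with $V_{s+1}=n$. The case $n=0$ is trivial, so let $n\ge1$. Put
$$A_k=\mathrm{vol}\{0\le u_1\le\dots\le u_k:\ u_i\le t_{s+i}\text{ for all }i\},\qquad A_0=1.$$

For $\beta\in[0,1]$, partition $\Delta$ according to the largest $k$ such that $u_i\le\beta t_{s+i}$ for all $i\le k$. Each piece is a Cartesian product of a set in the first $k$ coordinates and a set in the last $n-k$. This gives an expansion of Abel–Gončarov type (compare [9]):
$$\mathrm{vol}\,\Delta=\sum_{k=0}^n\beta^kA_k\,Q_k(\beta t_{s+k+1}).\tag{3}$$
For $\beta=1$ the pieces are the events $\{V_s=k\}$. Thus
$$P_k:=P(V_s=k\mid\mathcal G_{s+1})=\frac{A_kQ_k(t_{s+k+1})}{\mathrm{vol}\,\Delta}.$$

Fix $k$, and put $r=s+k$ and $c=t_{r+1}/(r+1)$. The function $a\mapsto Q_k(t_{r+1}-a)$ is the function $f$ of Lemma 5, with $N=n-k$ and
$$\delta_i=t_{r+i+1}-t_{r+i}\ge\frac{t_{r+i}}{r+i}\ge c.$$
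Both inequalities use that $t$ is star-shaped. Apply Lemma 5 with $\xi=(r+1)(1-\beta)$ to each term of (3). We get
$$1\le\sum_{k=0}^nP_k\,\beta^k\,\psi_{n-k}\big((s+k+1)(1-\beta)\big).\tag{4}$$

If $s=0$, take $\beta=0$. Lemma 6 gives $P_0\ge1/(n+1)$. Hence $E[X_0\mid\mathcal G_1]=1-P_0\le n/(n+1)=X_1$.

If $s\ge1$, integrate (4) against $s\beta^{s-1}d\beta$. Lemma 6 gives
$$1\le\sum_{k=0}^nP_k\,\frac{s}{s+k}\,(n-k+1)=(n+s+1)\,E[1-X_s\mid\mathcal G_{s+1}]-s.$$
Thus $E[1-X_s\mid\mathcal G_{s+1}]\ge(s+1)/(n+s+1)=1-X_{s+1}$. ∎

**Lemma 8.** *For a monotone procedure, $\mathrm{Cov}(X_s,\mathbf 1\{S\le s\}\mid\mathcal G_{s+1})\le0$.*

*Proof.* Given $\mathcal G_{s+1}$, the variable $X_s$ is a coordinatewise nonincreasing function of $u\in\Delta$. The variable $\mathbf 1\{S\le s\}$ is a nondecreasing one, because the procedure is monotone and the $g_i$ are nondecreasing.

Under the uniform law on $\Delta$, the conditional density of $u_i$ given $u_1,\dots,u_{i-1}$ is proportional to $Q_i$ on $[u_{i-1},t_{s+1+i}]$, where $u_0=0$. Raising the lower truncation point increases this law stochastically. Successive quantile transforms therefore express $u$ as a coordinatewise nondecreasing function of independent uniform variables.

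The claim now follows from Harris's inequality [10]: a bounded nondecreasing function and a bounded nonincreasing function of independent real variables have nonpositive covariance. ∎

### 3.3 Conclusion

*Part (a).* Let $1\le i\le V$. At least $i$ of the $S+i$ smallest rejected p-values are null. By compliance they are at most $t_{S+i}$. Since $U_j\le p_j$ for each null $j$, it follows that $U_{(i)}\le t_{S+i}$. Hence $V\le V_S$ and $\mathrm{FDP}\le X_S$. Therefore
$$X_{m_1}-\mathrm{FDP}\ \ge\ \sum_{s=0}^{m_1-1}(X_{s+1}-X_s)\,\mathbf 1\{S\le s\}.$$
By Lemmas 8 and 7,
$$E\big[(X_{s+1}-X_s)\mathbf 1\{S\le s\}\,\big|\,\mathcal G_{s+1}\big]\ge\big(X_{s+1}-E[X_s\mid\mathcal G_{s+1}]\big)\,P(S\le s\mid\mathcal G_{s+1})\ge0.$$

The conditions $U_{(i)}\le t_{m_1+i}$ hold automatically for $i\le V_{s+1}$. So $V_{m_1}$ is $\mathcal G_{s+1}$-measurable for each $s<m_1$. We conclude that
$$E[\mathrm{FDP}\mid V_{m_1}]\le X_{m_1}.$$
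Conditional Jensen's inequality now proves (a).

*Part (b).* Choose $k<m$ with $t_k/k>t_{k+1}/(k+1)$. Take $m_1=k$ and uniform nulls. With probability $1-O(\varepsilon^2)$, at most one null lies below $\varepsilon t_m$. Under DU, the FDR of $\mathrm{SD}(\varepsilon t)$ is therefore
$$\varepsilon m_0\,\frac{t_{k+1}}{k+1}+O(\varepsilon^2).$$
Moving one non-null p-value from $0$ to $1$ changes this to $\varepsilon m_0t_k/k+O(\varepsilon^2)$, which is larger for small $\varepsilon$. ∎

## 4. Proofs of Theorem 2 and Corollary 3

We start from the classical martingale $\mathbf 1\{U>x\}/(1-x)$, which was applied to step-down tests in [8]. We form mixtures of products of such martingales. The mixing law changes each time a non-null p-value is passed.

### Proof of Theorem 2

Put $t_0=0$. Let $N_k=\#\{i:U_i\le t_k\}$, and let $\mathcal F_k$ be generated by the events $\{U_i\le x\}$ with $x\le t_k$. For $\beta\in[0,1]$, with $0^0=1$, define
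$$L_\beta(v,x)=\beta^v\Big(\frac{1-\beta x}{1-x}\Big)^{m_0-v}.$$
Then
$$L_\beta(N_k,t_k)=\prod_{i=1}^{m_0}\Big(\beta+(1-\beta)\frac{\mathbf 1\{U_i>t_k\}}{1-t_k}\Big)$$
is an $(\mathcal F_k)$-martingale with mean one. Also,
$$L_\beta(v+1,x)=\rho(\beta)L_\beta(v,x),\qquad \rho(\beta)=\frac{\beta(1-x)}{1-\beta x},\tag{5}$$
and $\rho$ is nondecreasing with values in $[0,1]$.

Let $\mu_0$ be the point mass at $0$, and let $\mu_s(d\beta)=s\beta^{s-1}d\beta$ for $s\ge1$. Put
$$Z_s(v,x)=\int L_\beta(v,x)\,\mu_s(d\beta).$$
For each fixed $s$, $Z_s(N_k,t_k)$ is a martingale with mean one.

Let $s_0=0$. For $k\ge1$, let $s_k$ be the number of non-null p-values that are at most $t_k$. Let $\tau=\min(R+1,m)$. Since $p_i\ge U_i$, the event $\{p_i\le t_j\}$ belongs to $\mathcal F_j$. So for $1\le k\le m$,
$$\{\tau\ge k\}=\{R\ge k-1\}\in\mathcal F_{k-1}.$$
Telescoping, and dropping the martingale increments because they have mean zero, gives
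$$E\,Z_{s_\tau}(N_\tau,t_\tau)=1+\sum_{k=1}^mE\big[\mathbf 1\{\tau\ge k\}D_k(N_k)\big],\tag{6}$$
where $D_k(v)=Z_{s_k}(v,t_k)-Z_{s_{k-1}}(v,t_k)$. Note that $E\,D_k(N_k)=0$.

**Step 1: each summand in (6) is nonnegative.** We may assume $s_k>s_{k-1}$. The signed measure $\nu=\mu_{s_k}-\mu_{s_{k-1}}$ is nonpositive on some interval $[0,\beta_0]$ and nonnegative on $(\beta_0,1]$. By (5) with $x=t_k$,
$$D_k(v+1)-\rho(\beta_0)D_k(v)=\int\big(\rho(\beta)-\rho(\beta_0)\big)L_\beta(v,t_k)\,\nu(d\beta)\ge0.$$
So $D_k(v)\ge0$ implies $D_k(v+1)\ge0$. As $D_k(N_k)$ has mean zero, there is $v_0\in\{0,\dots,m_0\}$ with $D_k(v)<0$ for $v<v_0$ and $D_k(v)\ge0$ for $v\ge v_0$.

Next, $q(v)=P(\tau\ge k\mid N_k=v)$ is nondecreasing in $v$. Indeed, given $N_k=v$, the variables in a uniformly random set of $v$ indices are i.i.d. uniform on $[0,t_k]$, and the others are i.i.d. uniform on $(t_k,1]$. To pass from $v$ to $v+1$, choose one of the latter at random and resample it in $[0,t_k]$. This cannot decrease $R$.

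The $k$-th summand of (6) thus equals $E[(q(N_k)-q(v_0))D_k(N_k)]$, which is nonnegative.

**Step 2: the terminal value.** Exactly $R$ p-values are at most $t_\tau$. Hence $s_\tau=S$ and $N_\tau\ge V$. Also $m_0-V\le m-R$. Using $\rho\le1$ in (5), we obtain
$$Z_{s_\tau}(N_\tau,t_\tau)\le\int\beta^V\Big(\frac{1-\beta t_\tau}{1-t_\tau}\Big)^{m-R}\mu_S(d\beta).\tag{7}$$

We claim that the right side equals $(1-\mathrm{FDP})/(1-\alpha_{R+1})$. If $S=0$, both quantities equal $\mathbf 1\{V=0\}(1-t_1)^{-m}$. If $S\ge1$, use the beta integral for the tail of $B\sim\mathrm{Bin}(m,x)$:
$$\int_0^1r\beta^{r-1}\Big(\frac{1-\beta x}{1-x}\Big)^{m-r}d\beta=\frac{P(B\ge r)}{P(B=r)},\qquad 1\le r\le m.$$
At $r=R$ and $x=t_\tau$, this ratio is $1/(1-\alpha_{R+1})$, including when $R=m$. The right side of (7) is $S/R$ times this ratio, which proves the claim.

Steps 1 and 2 prove the inequality.

**Equality under DU.** Here $s_k=m_1$ for all $k\ge1$, so $D_k=0$ for $k\ge2$. The first summand of (6) vanishes because $\tau\ge1$ always. Finally, $N_\tau=V$ and $m_0-V=m-R$, so (7) is an equality. ∎

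### Proof of Corollary 3

(a) For $B\sim\mathrm{Bin}(m,x)$ and $0\le r\le m$, let
$$G_r(x)=\frac{P(B\ge r)}{P(B=r)}=\sum_{i=0}^{m-r}\Big(\frac{x}{1-x}\Big)^i\prod_{j=1}^i\frac{m-r-j+1}{r+j}.$$
For $r<m$, this increases strictly from $1$ to $\infty$ as $x$ runs through $(0,1)$. For fixed $x$, it decreases strictly in $r$. The equation defining $t^*_k$ is $G_{k-1}(t_k^*)=1/(1-\alpha)$. This gives existence, uniqueness, strict monotonicity and the value of $t_1^*$.

Now take $x=t_k^*$ and $r=k-1$. Put
$$\theta=E[B-r\mid B\ge r]=\sum_{i\ge1}P(B\ge r+i\mid B\ge r).$$
The first term is $\alpha$. The $i$-th term is at most $\alpha^i$, because $G_j(x)$ decreases in $j$. So $\alpha\le\theta\le\alpha/(1-\alpha)$.

Sum the identity
$$(j-mx)P(B=j)=(1-x)\big[jP(B=j)-(j+1)P(B=j+1)\big]$$
over $j\ge r$ and divide by $P(B\ge r)$. This gives $\theta+r-mx=r(1-x)(1-\alpha)$, that is,
$$t_k^*=\frac{r\alpha+\theta}{m-r(1-\alpha)}.\tag{8}$$
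The bounds (2) follow.

(b) If $t\le t^*$, then $\alpha_k\le\alpha$ for $k\le m$. On $\{R=m\}$ we have $1-\mathrm{FDP}=m_1/m$ and $\alpha_{R+1}=0$. Multiplying the inequality of Theorem 2 by $1-\alpha$ gives
$$1-\alpha\le E[1-\mathrm{FDP}]-\alpha\frac{m_1}{m}P(R=m).$$
Equality holds for $t=t^*$ under DU.

(c) Let $a=\lceil\varepsilon m/2\rceil$ and $k=m-a+1$. If $R=m$, fewer than $a$ nulls exceed $t_k^*$. Under DU the number of such nulls is binomial. By (8), its mean is
$$m_0\,\frac{a-\theta}{m\alpha+a(1-\alpha)}\ \ge\ m\Big(\frac\varepsilon2\cdot\frac{\alpha+\varepsilon}{\alpha+\varepsilon/2}-o(1)\Big).$$
For large $m$, this exceeds $a$ by a fixed positive multiple of $m$. Hoeffding's inequality gives $P(R=m)\le e^{-\kappa m}$. Now apply the equality in (b). ∎

## 5. Proof of Theorem 4

The proof uses the polytopes of Pitman and Stanley [11], and Stanley's method [12] of deriving log-concavity from mixed volumes. For a nonnegative nondecreasing vector $b\in\mathbb R^k$, let
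$$K(b)=\{0\le u_1\le\dots\le u_k:\ u_j\le b_j\text{ for all }j\}.$$
Then $K(b+b')=K(b)+K(b')$. The inclusion $\supseteq$ is clear. For the other inclusion, let $\ell$ interpolate linearly between the values $\ell(0)=0$ and $\ell(b_j+b_j')=b_j$. Its slopes lie in $[0,1]$, so $u_j=\ell(u_j)+(u_j-\ell(u_j))$ is the required decomposition.

We use three standard facts about convex bodies $K_0,K_1\subset\mathbb R^k$ with nonempty interiors [13, Chapters 5 and 7].

1. For $x,y\ge0$, $\mathrm{vol}(xK_0+yK_1)=\sum_j\binom kj x^jy^{k-j}W_j$, where the mixed volumes $W_j$ are positive.
2. $W_j^2\ge W_{j-1}W_{j+1}$ (the Alexandrov–Fenchel inequality).
3. If $K_0\subseteq K_1$, then $W_j$ is nonincreasing in $j$.

Set $b_j=t_{\min(k,\max(j,\lambda))}$. The rejected set is $\{1,\dots,k\}$ exactly when the ordered values of $p_1,\dots,p_k$ lie in $K(b)$ and the remaining p-values satisfy the following condition:

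- if $k\ge\lambda$, all of them exceed $t_{k+1}$;
- if $k<\lambda$, the $i$-th smallest of them exceeds $t_{k+i}$ for each $i\le\lambda-k$.

Weighting each null by $z>0$ replaces the law of a p-value by the finite measure with distribution function $z\pi_0x+\pi_1F(x)$. By independence, exchangeability and the quantile transform,
$$E[z^V\mathbf 1\{R=k\}]=C\,\mathrm{vol}\,K\big(z\pi_0b+\pi_1F(b)\big)=C'\,\mathrm{vol}\big(z\gamma K_0+(1-\gamma)K_1\big).$$
Here $K_0=K(b/t_k)$, $K_1=K(F(b)/F(t_k))$, and $C,C'$ do not depend on $z$. Facts 1 and 2 give the stated formula, with $w_j$ proportional to $W_j$.

If $F(t_j)/t_j$ is nonincreasing, then $K_0\subseteq K_1$, and fact 3 gives (b). If $k\le\lambda$, then $b_j\equiv t_k$ and $K_0=K_1$, which gives (c).

For (a) we use the usual sign-change argument. Let $P$ be the conditional law of $V$, and let $P'$ be the binomial law with $k$ trials and the same mean. The ratio $P(j)/P'(j)$ is log-concave, so $J=\{j:P(j)\ge P'(j)\}$ is a nonempty interval. For a convex $\varphi$, choose an affine function $h$ with $\varphi\le h$ on $J$ and $\varphi\ge h$ at the integers outside $J$. Since the means agree,
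$$\sum_j\varphi(j)\big(P(j)-P'(j)\big)=\sum_j\big(\varphi(j)-h(j)\big)\big(P(j)-P'(j)\big)\le0.\qquad∎$$

## 6. Scope of Theorem 1

**Relation to condition (A).** Condition (A) of [4] asks that $E[t_k/(k+I_k)]$ be nondecreasing in $k$. Here $I_k$ is the number of step-down rejections among $m-k$ uniform variables, with critical values $(t_{k+j}-t_k)/(1-t_k)$. Replacing $t$ by $\varepsilon t$ and letting $\varepsilon\to0$ sends $I_k$ to $0$ in probability. So if (A) holds at all small scales, then $t$ is star-shaped and Theorem 1 applies.

At a single scale, (A) admits some other sequences, such as $t_k=0.9(k/m)^{0.9}$ with $m=50$ [4]. For this sequence DU is not least favourable among arbitrary alternatives. With $m_0=1$ and all non-nulls equal to $1$, the FDR is $t_1$, which exceeds the DU value $t_m/m$.

**Intermediate orders.** The FDR conclusion of Theorem 1 fails for every step-up-down order $2\le\lambda\le m-1$; numerical counterexamples were first found in [6]. Take $t_k=\alpha k/m$ with $\alpha<1$, and two uniform nulls. If all non-nulls equal $1$, the test coincides with the step-up test and has FDR $2\alpha/m$. Under DU it coincides with the step-down test and has the smaller FDR $(2\alpha/m)(1-\alpha/m^2)$.

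**Dependence.** The proofs need independent nulls. They do not settle the analogous question, also discussed in [4], for positively equicorrelated Gaussian statistics.
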